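\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Stability Profiles of Noisy Tilings]{Characterisation of the Besicovitch-Stability Profiles of Noisy Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{profile} $f(\epsilon)$ of a subshift of finite type is the largest Besicovitch distance that a Bernoulli noise of level $\epsilon$ can create between a noisy measure and the noiseless ones. Gayral and Sablik proved that deciding whether $f(\epsilon)\to0$ is $\Pi_2$-hard and belongs to $\Pi_4$. We determine the possible profiles in every dimension $d\geq2$. Up to an unavoidable error $O(\epsilon)$, they are exactly the non-decreasing $\Sigma_2$-computable functions whose limit at $0$ is less than $1$. Each of them is effectively realised by a uniquely ergodic aperiodic subshift. It follows that stability is $\Pi_4$-complete even among such subshifts, that linear and polynomial stability are $\Sigma_3$-complete, and that the limits $f(0^+)$ are exactly the $\Pi_3$-computable reals of $[0,1)$.
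\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite alphabet $\A$ and a finite family $\F$ of patterns. The colourings of $\Z^d$ that avoid these patterns form a subshift of finite type (\emph{SFT}). When $d\geq2$, such local rules can force aperiodicity and carry out computations~\cite{Ber66,Rob71}. For this reason, the range of an invariant of SFTs is often described by computability alone. Hochman and Meyerovitch~\cite{HM10} showed that the entropies are the non-negative $\Pi_1$-computable reals, and Meyerovitch~\cite{Mey11} obtained similar descriptions for entropy dimensions, higher in the arithmetical hierarchy.

Another line of work asks how much of this structure survives errors. Durand, Romashchenko and Shen~\cite{DRS12} built aperiodic tilesets whose tilings can be repaired after a sparse random set of cells has been erased. Gayral and Sablik~\cite{GS21} then defined stability for an arbitrary SFT. Each cell is exempted from the rules independently with probability $\epsilon$, and one considers the largest Besicovitch distance $f_\F(\epsilon)$ from a resulting invariant measure to the noiseless ones. We call $f_\F$ the \emph{profile}. The SFT is stable when $f_\F(\epsilon)\to0$.

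They settled the one-dimensional case, proved the bound $O(\epsilon)$ for periodic SFTs when $d\geq2$ and the bound $O(\epsilon^{1/3})$ for a variant of the Robinson tiling, and asked whether an aperiodic SFT can be linearly stable. In a second article~\cite{GS22}, they proved that deciding stability is $\Pi_2$-hard and belongs to $\Pi_4$. To our knowledge, these are the best bounds in the literature.

In this article, we characterise the whole function $f_\F$. Every profile is non-decreasing and $\Sigma_2$-computable, with $f_\F(0^+)<1$. Conversely, for any function $g$ with these properties and any $d\geq2$, we construct a uniquely ergodic aperiodic SFT such that
\[
g(\epsilon)\leq f_\F(\epsilon)\leq g(\epsilon)+4\cdot7^d\,\epsilon\qquad\text{for all small }\epsilon .
\]
The exact complexity of stability, that of its quantitative variants, and the possible speeds of convergence all follow by choosing $g$.

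The main idea is that a tiling can measure its own noise level exactly. A macro-tile may claim to contain a large cluster of errors, and the rules make such claims impossible to forge, even with the help of the noise. Claims of a suitable size can be met at all large scales precisely when $\epsilon$ is at least a prescribed threshold. Meeting them entitles the tiling to recolour a prescribed proportion of its cells.

Several tools are borrowed. The fixed-point construction with variable zoom factors, the $5\times5$ redundancy that protects it, and the use of colourings far from their own translates come from~\cite{DRS12}. In particular, the case $g=0$ is close to the robust tilesets of that paper. Sorting errors by scale goes back to G\'acs~\cite{Gacs01}. Percolation is used as in~\cite{GS21}, and recolouring macro-tiles hit by the noise is the source of instability in~\cite{GS22}. A symbol that only errors can create also appears in the cellular automata of Marsan and Sablik~\cite{MS24}.

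Section~\ref{sec:framework} sets up the framework and states the main theorem. We design the noise test in Section~\ref{sec:noise}, build the tileset in Section~\ref{sec:tileset}, and compute its profile in Section~\ref{sec:profile}. Section~\ref{sec:obstructions}, which is independent of the construction, proves the restrictions that hold for all SFTs. Section~\ref{sec:consequences} draws the consequences for the arithmetical hierarchy.

\section{General Framework}\label{sec:framework}

We first recall the notion of stability of~\cite{GS21,GS22} in probabilistic terms. We then state the main theorem and fix the geometry used in its proof.

\subsection{Noisy SFTs and Their Profile}

Let $\Omega_\F\subset\A^{\Z^d}$ be the SFT defined by $\F$, and $\M_\F$ its set of translation-invariant probability measures. It is \emph{uniquely ergodic} if $\M_\F$ is a singleton, and \emph{aperiodic} if no configuration has a non-zero period. A random object is \emph{stationary} if its law is invariant under translations.

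\begin{definition}[Noisy Pair]
An \emph{$\epsilon$-noisy pair} is a stationary random pair $(x,b)\in\A^{\Z^d}\times\{0,1\}^{\Z^d}$ such that the $b_v$ are independent Bernoulli variables of parameter $\epsilon$, and every occurrence of a forbidden pattern in $x$ covers a cell with $b_v=1$. The cells with $b_v=1$ are called \emph{obscured}. We write $\M_\F^{\mathcal B}(\epsilon)$ for the set of laws of $x$, over all $\epsilon'$-noisy pairs with $\epsilon'\leq\epsilon$.
\end{definition}

\begin{definition}[Profile]
The Besicovitch distance $d_B(\mu,\nu)$ between invariant measures is the minimum of $\Prob(x_0\neq z_0)$ over the stationary pairs $(x,z)$ with marginals $\mu$ and $\nu$. The \emph{profile} of a non-empty SFT is
\[
f_\F(\epsilon):=\sup\left\{d_B(\mu,\M_\F):\mu\in\M_\F^{\mathcal B}(\epsilon)\right\},\qquad0<\epsilon\leq1 .
\]
A non-empty SFT is \emph{stable} if $f_\F(0^+)=0$, \emph{linearly stable} if $f_\F(\epsilon)=O(\epsilon)$, and \emph{polynomially stable} if $f_\F(\epsilon)=O(\epsilon^\alpha)$ for some $\alpha>0$.
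\end{definition}

\subsection{Computable Profiles}

We use the usual classes $\Sigma_k$ and $\Pi_k$ of arithmetical sets, and many-one reductions.

\begin{definition}[$\Sigma_2$-Computable Function]
A non-decreasing function $g:(0,1]\to[0,1]$ is \emph{$\Sigma_2$-computable} if there is a computable map $\theta:\Q\times\N^2\to\Q$ such that, for every rational $q$ and every real $\epsilon\in(0,1]$,
\begin{equation}\label{eq:sigma2}
g(\epsilon)>q\iff\exists w\in\N,\ \forall t\in\N,\ \theta(q,w,t)\leq\epsilon .
\end{equation}
\end{definition}

\begin{remark}\label{rem:leftcont}
Suppose that $g$ is non-decreasing and left-continuous, and that $\{(\epsilon,q)\in\Q^2:g(\epsilon)>q\}$ is a $\Sigma_2$ set. Then $g$ is $\Sigma_2$-computable. Indeed, let $w$ encode a rational $\epsilon'\in(0,1]$ and a candidate witness for $g(\epsilon')>q$, and let $\theta(q,w,t)$ be $2$ if $t$ refutes this witness and $\epsilon'$ otherwise. This covers all computable non-decreasing functions.
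\end{remark}

\begin{theorem}[Characterisation of the Profiles]\label{thm:main}
Let $d\geq2$.
\begin{enumerate}
\item The profile of a non-empty SFT on $\Z^d$ is non-decreasing and $\Sigma_2$-computable, uniformly in $\F$, and $f_\F(0^+)<1$.
\item Let $g:(0,1]\to[0,1]$ be non-decreasing and $\Sigma_2$-computable, with $g(0^+)<1$. There are a uniquely ergodic aperiodic SFT $\Omega_\F$ on $\Z^d$ and $\epsilon_0>0$ such that
\[
g(\epsilon)\leq f_\F(\epsilon)\leq g(\epsilon)+4\cdot7^d\,\epsilon\qquad\text{for }0<\epsilon<\epsilon_0 .
\]
The family $\F$ can be computed from an algorithm for $\theta$ and an integer $r\geq2$ such that $g(0^+)<1-\frac1r$.
\end{enumerate}
\end{theorem}

We will see in Remark~\ref{rem:optimal} that the error term cannot be replaced by $o(\epsilon)$.

\subsection{Hierarchies of Blocks}

Until the end of Section~\ref{sec:profile}, we fix $d$, $g$, $\theta$ and $r$ as in part (2). Let $Q$ be the least prime such that $Q\geq2^{d+1}r(r+1)$. Logarithms are in base $Q$. For an integer $n\geq1$, to be chosen in Subsection~\ref{subsec:tiles}, put
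\[
N_k:=Q^{n+k},\qquad L_k:=N_0\cdots N_{k-1},\qquad\Lambda_k:=\{0,\dots,N_k-1\}^d,\qquad V_k:=N_k^d .
\]
We identify $\Lambda_k$ with $(\Z/N_k\Z)^d$ when we add its elements.

A \emph{$k$-grid} is a translate of the standard partition of $\Z^d$ into cubes of side $L_k$, called \emph{$k$-blocks}. The $k$-blocks form a copy of $\Z^d$, in which we measure their adjacency (sharing a face) and their distance (in sup-norm). A \emph{hierarchy} is a nested sequence of grids, one for each level $k\geq0$. A $(k+1)$-block is the \emph{parent} of $V_k$ \emph{children}, each of which has a \emph{position} in $\Lambda_k$. We write $B_k$ for the $k$-block containing the origin, and $i_k$ for its position in $B_{k+1}$.

\begin{lemma}[Averaging]\label{lem:averaging}
Consider a stationary random object that includes a hierarchy.
\begin{enumerate}
\item The vector $(i_0,\dots,i_{k-1})$ is uniform, and independent of the object seen from the corner of $B_k$. In particular, the probability of an event is the expected proportion of cells of $B_k$ from which this event is seen.
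\item If the object also includes a Bernoulli noise $b$, then each grid is independent of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stationarity, the probability that the origin has offset $v$ in $B_k$ and that the object seen from the corner lies in a given set does not depend on $v$. This proves (1). The conditional probability of a given $k$-grid knowing $b$ is invariant under $(L_k\Z)^d$. This group acts ergodically on the noise, so the conditional probability is constant.
\end{proof}

\section{Measuring the Noise Level}\label{sec:noise}

This section does not involve tilings. Its goal is a sequence of tests on the noise, with an exact threshold at each of the values $\sup_t\theta(q,w,t)$.

\begin{definition}[Bad Blocks and Rank]
Given a noise and a hierarchy, a $0$-block is \emph{bad} if it is obscured, and a $(k+1)$-block is bad if at least two of its children are bad. Other blocks are \emph{good}. The \emph{rank} of a block is the largest $j$ such that it contains a bad $j$-block (possibly itself), or $-1$ if there is none.
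\end{definition}

A block has rank at least $j\geq0$ if and only if it contains a bad $j$-block. For a fixed $j$-grid, the $j$-blocks are bad independently with probability $p_j=p_j(\epsilon)$, where
\[
p_0=\epsilon,\qquad p_{j+1}=\Prob\left(\mathrm{Binomial}(V_j,p_j)\geq2\right).
\]

\begin{lemma}[Noise Exponent]\label{lem:exponent}
The limit $\lambda(\epsilon):=\lim_j-2^{-j}\log p_j(\epsilon)$ exists. It is continuous and non-increasing on $(0,1]$, it is computable uniformly in $n$, and
\begin{equation}\label{eq:pj}
Q^{-2^j\lambda(\epsilon)-2d(n+j+1)}\leq p_j(\epsilon)\leq Q^{-2^j\lambda(\epsilon)} .
\end{equation}
There is $\epsilon_0\in(0,1)$ such that, on $(0,\epsilon_0]$, the function $\lambda$ is positive and strictly decreasing, and $p_j\leq2^{-j}\epsilon$ for all $j$.
\end{lemma}

\begin{proof}
Put $u_j=-2^{-j}\log p_j\geq0$. The bounds $p_j^2\leq p_{j+1}\leq V_j^2p_j^2$ give $0\leq u_j-u_{j+1}\leq2^{-j}d(n+j)$. Hence $u_j$ converges and $0\leq u_j-\lambda\leq2^{1-j}d(n+j+1)$, which is~\eqref{eq:pj}. Each $u_j$ is continuous, non-increasing and computable, and the convergence is uniform with an explicit rate, so $\lambda$ inherits these properties.

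The case $j=0$ gives $Q^{-\lambda}\leq V_1^2\epsilon$, so $p_j\leq(V_1^2\epsilon)^{2^j}$. Choose $\epsilon_0$ such that $V_1^2\epsilon_0<1$ and $\sum_jV_j^2p_j(\epsilon_0)\leq\frac12$. On $(0,\epsilon_0]$ we then have $\lambda>0$ and $p_{j+1}\leq p_j/2$.

For $\psi(p)=\Prob(\mathrm{Binomial}(V,p)\geq2)$ we have $\psi'(p)=V(V-1)p(1-p)^{V-2}$ and $\psi(p)\leq\binom V2p^2$, so $p\psi'(p)/\psi(p)\geq2(1-Vp)$. By the chain rule, on $(0,\epsilon_0]$,
\[
\frac{\mathrm d\log p_j}{\mathrm d\log\epsilon}\geq2^j\prod_{l<j}(1-V_lp_l)\geq2^{j-1}.
\]
Thus $\lambda(\epsilon)-\lambda(\epsilon')\geq\frac12\log(\epsilon'/\epsilon)$ whenever $\epsilon<\epsilon'\leq\epsilon_0$.
\end{proof}

We may assume that $\theta$ takes its values in $(0,1]$. To see this, replace $w$ by a pair $(w,s)$ with $s\geq1$, and $\theta$ by $\min(1,\max(\theta,1/s))$; the equivalence~\eqref{eq:sigma2} remains true for $\epsilon<1$. Put $\theta_{q,w}:=\sup_t\theta(q,w,t)\in(0,1]$, so that for $\epsilon<1$,
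\begin{equation}\label{eq:threshold}
g(\epsilon)>q\iff\exists w,\ \theta_{q,w}\leq\epsilon .
\end{equation}
Since $\lambda(\theta_{q,w})=\inf_t\lambda(\theta(q,w,t))$, a single algorithm with input $(n,q,w)$ enumerates the rationals larger than $\lambda(\theta_{q,w})$. Let $\lambda_k(q,w)$ be the least rational that it outputs in its first $k$ steps, or $+\infty$ if there is none. This sequence decreases to $\lambda(\theta_{q,w})$.

\begin{definition}[Test]
Let $J_k(q,w)$ be the largest $j\in\{0,\dots,k\}$ such that $2^{j+1}\lambda_k(q,w)\leq dk^2$, or $0$ if there is none. A $k$-block \emph{passes the test} $(q,w)$ if its rank is at least $J_k(q,w)$.
\end{definition}

\begin{proposition}[Exact Threshold]\label{prop:threshold}
Let $0<\epsilon<\epsilon_0$, and let $\alpha_k$ be the probability that a fixed $k$-block passes the test $(q,w)$.
\begin{enumerate}
\item If $\epsilon\geq\theta_{q,w}$, then $\sum_k(1-\alpha_k)<\infty$.
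\item If $\epsilon<\theta_{q,w}$, then $\liminf_k\alpha_k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop $(q,w)$ from $J_k$ and $\lambda_k$, and use $\frac{k^2+k}2\leq\log L_k\leq\frac{k^2}2+nk$.

In case (1), we have $0<\lambda(\epsilon)\leq\lambda_k$. For large $k$, the integer $j=J_k$ therefore satisfies $2^j\lambda(\epsilon)\leq dk^2/2$, and in particular $j=O(\log k)$. By~\eqref{eq:pj},
\[
(L_k/L_j)^d\,p_j\geq Q^{dk/2-O(\log^2k)} .
\]
Hence $1-\alpha_k\leq\exp\left(-(L_k/L_j)^dp_j\right)$ is summable.

In case (2), Lemma~\ref{lem:exponent} gives a real $\kappa$ with $\lambda(\theta_{q,w})<\kappa<\lambda(\epsilon)$. For each $j$, put $k=\lceil(2^{j+1}\kappa/d)^{1/2}\rceil$. When $j$ is large we have $j\leq k$ and $\lambda_k\leq\kappa$, so $J_k\geq j$. A union bound gives
\[
\alpha_k\leq L_k^d\,p_j\leq Q^{2^j(\kappa-\lambda(\epsilon))+O(2^{j/2})},
\]
which tends to $0$ as $j\to\infty$.
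\end{proof}

\section{Description of the Tileset}\label{sec:tileset}

We first describe the information carried by blocks. We then implement it with tiles, and study the noiseless tilings.

\subsection{Colours, Marks and Modes}

Every block will have a colour in $\Z/Q\Z$. By default, the child at position $i$ of a $(k+1)$-block has the colour of its parent plus
\[
h_k(i):=\left\lfloor Q\left\{\frac{i\cdot i}{N_k}\right\}\right\rfloor,
\]
where $\{\cdot\}$ is the fractional part. This function is far from all of its translates, in the following sense.

\begin{lemma}[Decorrelation]\label{lem:decorrelation}
For $s\in\Lambda_k\setminus\{0\}$ and $\Delta\in\Z/Q\Z$, the proportion of $i\in\Lambda_k$ such that $h_k(i+s)-h_k(i)=\Delta$ is at most $2/Q$.
\end{lemma}

\begin{proof}
The equality forces $(2s\cdot i+s\cdot s)/N_k$ to lie in the open arc of $\R/\Z$ of length $2/Q$ centred at $\Delta/Q$. Since $Q$ is an odd prime and $s\neq0$, this quantity is equidistributed on a coset of a subgroup of order $Q^j$ with $j\geq1$. The arc contains at most $2Q^{j-1}$ points of that coset.
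\end{proof}

\begin{definition}[Mode]
A \emph{mode} is a triple $\xi=(q,w,m)\in\Q\times\N^2$ such that $m\geq2$, $\frac1m\leq q\leq1-\frac1r$, and $(q,w)$ is written with at most $m$ bits. Its \emph{recolouring} $e_\xi:\Lambda_{m-1}\to\{0,\dots,r\}$ is defined as follows. Let $u$ be the first coordinate of $i$ divided by $N_{m-1}$. Then $e_\xi(i)=1+\lfloor ru\rfloor$ if $u<q-\frac1m$, and $e_\xi(i)=0$ otherwise.
\end{definition}

Since $\frac1r+\frac1{N_{m-1}}\leq1-q+\frac1m$, a uniform $i\in\Lambda_{m-1}$ satisfies
\begin{equation}\label{eq:recolour}
\Prob(e_\xi(i)\neq0)\leq q-\frac1m+\frac1{N_{m-1}},\qquad\max_\Delta\Prob(e_\xi(i)=\Delta)\leq1-q+\frac1m .
\end{equation}

\begin{definition}[Label]
A \emph{$k$-label} is either \emph{plain}, in which case it is just a colour $c\in\Z/Q\Z$, or \emph{marked}. A marked label consists of a colour together with:
\begin{itemize}
\item a \emph{claimed rank} $\rho\in\{0,\dots,k\}$;
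\item if $k\geq1$, \emph{pointers} to two distinct positions of $\Lambda_{k-1}$ when $\rho=k$, or to one position when $\rho<k$;
\item optionally, a mode $(q,w,m)$ such that $m\leq k$ and $\rho\geq J_k(q,w)$.
\end{itemize}
A $k$-label $a$ is \emph{compatible at $i\in\Lambda_k$} with a $(k+1)$-label $a'$ if the following conditions hold, where primes refer to $a'$.
\begin{itemize}
\item[(C1)] We have $c=c'+h_k(i)+e$, where $e=e_\xi(i)$ if $a'$ has a mode $\xi$ with $m=k+1$, and $e=0$ otherwise.
\item[(C2)] If $a$ has a mode, then $a'$ has the same mode.
\item[(C3)] If $a'$ points to $i$, then $a$ is marked and $\rho\geq\min(\rho',k)$.
\item[(C4)] If $a$ is marked and has no mode, then $a'$ points to $i$.
\end{itemize}
A \emph{labelling} of a hierarchy gives each block a label compatible, at its position, with the label of its parent.
\end{definition}

Note that a plain label determines the labels of all the descendants, and that these are plain. Also, a $k$-label is written with $O(n+k)$ bits. Being a label and being compatible are decidable in time polynomial in $n+k$, because computing $J_k$ runs the enumeration for $k$ steps only.

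\subsection{Self-Simulating Tiles}\label{subsec:tiles}

A \emph{tileset} is a finite set with matching rules between adjacent cells, and a pattern is \emph{valid} if it obeys them. Given a tileset $S_k$, let $T_k$ be the set of valid $S_k$-patterns on $\{-2,\dots,2\}^d$. We view $T_k$ as a tileset, in which adjacent tiles match if they agree on their overlap. A $T_k$-tile placed at $u$ thus \emph{shows} an $S_k$-tile at each cell within distance $2$ of $u$. Its position and label will be those of its central tile.

The next proposition is the construction of~\cite[Sections 2 and 5]{DRS12}, with labels added.

\begin{proposition}[Self-Simulation]\label{prop:simulation}
For every $n$ above a computable bound, there are computable tilesets $S_k$ and sets $W_k\subset\Lambda_k$ with $|W_k|\leq N_k^{3/2}$, for $k\geq0$, with the following properties.
\begin{itemize}
\item[(T1)] A tile of $S_k$ consists of a position $i\in\Lambda_k$, a $k$-label $a$, a parent label $a'$ with which $a$ is compatible at $i$, and a work symbol. Matching tiles have consecutive positions modulo $N_k$.
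\item[(T2)] If $i\notin W_k$, each compatible triple $(i,a,a')$ belongs to exactly one tile, called \emph{idle}. Idle tiles with the same parent label and adjacent positions in $\Lambda_k$ match.
\item[(T3)] Call \emph{macro-tile} a valid $S_k$-pattern on $\Lambda_k$ with position $i$ at each cell $i$. Macro-tiles are in bijection with the pairs made of a \emph{value} $\tau\in T_{k+1}$ and a family $(a_i)_{i\in\Lambda_k}$ of labels compatible with the label of $\tau$. The tile at $i$ is a function $\Phi_k(i,a_i,\tau)$; its label is $a_i$ and its parent label is the label of $\tau$.
\item[(T4)] Two adjacent macro-tiles match if and only if their values match.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a deterministic one-tape universal machine $U$ with polynomial overhead. We define tilesets $S_k(\pi,n)$ for any program $\pi$, and choose $\pi$ afterwards.

Tiles have the four fields listed in (T1), and the work symbol ranges over a fixed finite alphabet. Adjacent tiles must have consecutive positions, and also equal parent labels unless the position wraps around. An element $\tau$ of $T_{k+1}(\pi,n)$ is then coded by a string of fixed length $O(n+k)$. So is each of its $2d$ \emph{faces}, by which we mean the patterns it shares with its neighbours.

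The work symbol is blank outside $W_k$. This set consists of a two-dimensional square of side $\lfloor\sqrt{N_k}\rfloor$ in the middle of $\Lambda_k$, and of one \emph{wire} for each bit of each face. A wire is a path made of a bounded number of straight segments. It goes from the bottom row of the square to the corresponding side of $\Lambda_k$, where it meets the wire for the same bit of the opposite face in the next block. Wires cross on separate tracks, with a bounded number of tracks per cell. Each wire carries one bit, and two wires that meet across a side must carry the same bit. No other work data crosses the sides.

The square carries a space-time diagram of $U$, encoded in the usual way so that it is determined by its bottom row, and it must reach an accepting state. The bottom row contains the following data, followed by blanks:
\begin{itemize}
\item the words $\pi$, $n$ and $k+1$, whose bits are imposed by the position;
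\item a string $\tau$, whose bits in the field for the central label must equal those of $a'$;
\item $2d$ strings, whose bits must equal those of the wires.
\end{itemize}
All these conditions concern one tile or two adjacent tiles. They can be checked in time polynomial in $|\pi|+n+k$.

Now let $\pi$ be the program that reads a tape $(\pi',n,k,\tau,\text{strings})$, and accepts if and only if $\tau$ codes an element of $T_k(\pi',n)$ and the strings code its faces. This program does not depend on $n$. When $\pi'=\pi$, its input length and its running time on $U$ are bounded by an explicit polynomial in $n+k$. Since $N_k=Q^{n+k}$, we can compute a bound on $n$ above which, for all $k$, the layout fits in $\Lambda_k$, the computation fits in the square, and $|W_k|\leq N_k^{3/2}$.

Put $S_k=S_k(\pi,n)$. Properties (T1) and (T2) hold by definition. In a macro-tile, the parent label is constant and the computation accepts. So the string $\tau$ is an element of $T_{k+1}$ with that label, the wires carry its faces, and all the work symbols are determined by $\tau$. Conversely, any $\tau\in T_{k+1}$ and any compatible labels give a macro-tile. This proves (T3), and the wires give (T4).
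\end{proof}

A position $i\in\Lambda_k$ is \emph{calm} if the cube of radius $3$ around it is contained in $\Lambda_k\setminus W_k$. The proportion $\eta_k$ of positions that are not calm is at most $7^dN_k^{-1/2}+6d/N_k$. We now fix $n$, computably, so that Proposition~\ref{prop:simulation} applies and
\begin{equation}\label{eq:overhead}
\eta_k+\frac2{V_{k+1}}+\frac1{N_{k+1}}\leq\frac1{k+2}\qquad\text{for all }k\geq0 .
\end{equation}

\begin{definition}[The SFT]
The alphabet is $\A:=T_0$. The family $\F$ forbids the pairs of adjacent tiles that do not match, and the single tiles whose label is marked.
\end{definition}

By a \emph{tiling} we mean a valid $T_0$-pattern on $\Z^d$, in which marked labels are allowed.

\subsection{Noiseless Tilings}

The following notion will serve both with and without noise. We write $B_k^{(s)}$ for the set of $k$-blocks within distance $s$ of $B_k$.

\begin{definition}[Decoding]
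A \emph{decoding} of $x\in\A^{\Z^d}$ consists of a hierarchy, sets $I_k$ of $k$-blocks, and valid patterns $x^k:I_k\to T_k$ with $x^0=x|_{I_0}$, subject to one condition. If $B\in I_k$ has position $i$ and its parent $B'$ lies in $I_{k+1}$, then the central tile of $x^k(B)$ is of the form $\Phi_k(i,a,x^{k+1}(B'))$. The label of $B\in I_k$ is that of $x^k(B)$. The decoding is \emph{complete at the origin} if $B_k^{(3)}\subset I_k$ for all $k$.
\end{definition}

By Proposition~\ref{prop:simulation}, a tiling has a unique decoding in which all blocks are decoded. It therefore defines a labelled hierarchy. Any period of the tiling preserves all the grids, so it is zero.

\begin{lemma}[Locality]\label{lem:locality}
Let $x$ and $z$ have decodings with the same hierarchy, both complete at the origin, and suppose that $i_k$ is calm. If their labels agree on $B_{k+1}$ and on $B_l^{(3)}$ for all $l\leq k$, then $x_0=z_0$. This applies in particular if $B_{k+1}$ has the same plain label in both.
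\end{lemma}

\begin{proof}
The blocks of $B_k^{(3)}$ are children of $B_{k+1}$ with idle central tiles, so these central tiles are the same in $x^k$ and $z^k$.

Suppose that the central tiles agree on $B_l^{(3)}$. In a valid $T_l$-pattern on a cube, what a tile shows at a cell of the cube is the central tile of that cell. Hence $x^l=z^l$ on $B_l^{(1)}$. If $l\geq1$, the parents of the blocks of $B_{l-1}^{(3)}$ lie in $B_l^{(1)}$, so the central tiles agree on $B_{l-1}^{(3)}$. By induction, $x_0=z_0$.

For the last claim, all the blocks involved descend from $B_{k+1}$ through decoded blocks, so a plain label on $B_{k+1}$ determines their labels.
\end{proof}

Call a hierarchy \emph{generic} if $i_k$ is calm for infinitely many $k$. In that case $B_k$ increases to $\Z^d$. Any two cells then share all their high ancestors, so genericity is invariant under translations. Since $\eta_k\to0$, a stationary hierarchy is almost surely generic.

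\begin{lemma}[Encoding]\label{lem:encoding}
Each labelling of a generic hierarchy comes from exactly one tiling, which depends on it measurably and commutes with translations.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:locality}, each symbol is determined by finitely many positions and labels, so we only need to prove existence. Let $i_k$ be calm. By (T2), the idle tiles with the prescribed labels form a valid $S_k$-pattern on $B_k^{(3)}$. This gives a valid $T_k$-pattern on $B_k^{(1)}$.

Given a valid $T_l$-pattern with the prescribed positions and labels on a cube, replace each tile by the macro-tile with that value and the prescribed labels. After discarding two outer layers of $(l-1)$-blocks, we get a valid $T_{l-1}$-pattern of the same kind. Going down to level $0$, we lose at most $2(L_0+\dots+L_{k-1})\leq L_k$ cells on each side, so the final pattern covers $B_k$. A cluster point of these patterns, as $k\to\infty$ along calm levels, is the required tiling.
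\end{proof}

\begin{proposition}[Unique Ergodicity]\label{prop:ergodic}
The SFT $\Omega_\F$ is aperiodic, and it has a unique invariant measure $\nu$.
\end{proposition}

\begin{proof}
By (C3), a marked block contains a marked cell. So $\Omega_\F$ is the set of tilings whose labels are all plain, and it is aperiodic. On a generic hierarchy, each choice of the colour $c_0$ of the origin extends uniquely to a plain labelling. Thus $\Omega_\F\neq\emptyset$ by Lemma~\ref{lem:encoding}.

Under any invariant measure, the $i_k$ are independent and uniform, and the tiling is almost surely a fixed function of $(i_k)_k$ and $c_0$. It remains to show that $c_0$ is uniform and independent of $(i_k)_k$.

Let $\chi$ be a non-trivial character of $\Z/Q\Z$; it is injective because $Q$ is prime. For independent uniform $i,s\in\Lambda_j$, we have
\[
|\E\chi(h_j(i))|^2=\E\chi\big(h_j(i+s)-h_j(i)\big).
\]
By Lemma~\ref{lem:decorrelation}, the law of this difference has atoms of mass at most $\frac2Q+\frac1{V_j}\leq\frac12$. Such laws form a compact set without Dirac masses, so $|\E\chi(h_j(i))|\leq\gamma$ for some $\gamma<1$ independent of $j$.

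If $c_k$ is the colour of $B_k$, then $c_0=c_k+\sum_{j<k}h_j(i_j)$, and $c_k$ is independent of $(i_0,\dots,i_{k-1})$ by Lemma~\ref{lem:averaging}. For a function $\varphi$ of $i_0,\dots,i_{l-1}$ bounded by $1$, we get $|\E[\varphi\chi(c_0)]|\leq\gamma^{k-l}$ for all $k\geq l$. Hence $\E[\varphi\chi(c_0)]=0$, as required.
\end{proof}

\section{Realisation of the Profiles}\label{sec:profile}

We now compute the profile of $\Omega_\F$, using one standard fact on site percolation. There is $p_*>0$ with the following property. If the sites of $\Z^d$, $d\geq2$, are bad independently with probability $p\leq p_*$, then the good sites almost surely have a unique infinite cluster, and a given site lies outside it with probability at most $2p$. The estimate is the Peierls argument in a coordinate plane, and uniqueness is proved in~\cite{BK89}.

We decrease $\epsilon_0$ so that $\epsilon_0\leq p_*$ and $g(\epsilon_0)\leq1-\frac1r$. In this section, $0<\epsilon<\epsilon_0$.

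\subsection{Claimed Ranks Cannot Be Forged}

\begin{proposition}[Noisy Decoding]\label{prop:decoding}
Let $(x,b)$ be an $\epsilon$-noisy pair. Almost surely, $x$ has a decoding in which $I_k$ is the infinite cluster of good $k$-blocks. This decoding depends measurably on $(x,b)$, commutes with translations, and has the following properties.
\begin{enumerate}
\item The rank of a marked block of $I_k$ is at least its claimed rank.
\item We have $\Prob(B_k^{(3)}\not\subset I_k)\leq2\cdot7^d\,2^{-k}\epsilon$ for every $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are finitely many $k$-grids, and $p_k\leq p_*$. So almost surely, for every $k$ and every $k$-grid, the good blocks have a unique infinite cluster. We build the decoding by induction. The restriction of $x$ to $I_0$ is valid, since it avoids the obscured cells.

Suppose that the $k$-grid and $x^k$ are given. Since $I_k$ is connected, (T1) shows that the positions written in $x^k$ are the true positions for a unique $(k+1)$-grid. This defines $I_{k+1}$.

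We use repeatedly that a box with all sides at least $2$ remains connected when one cell is removed. A good block has at most one bad child, so its good children form a connected set. Two adjacent good blocks have adjacent good children. Hence the good children of the blocks of $I_{k+1}$ form an infinite connected set, and they all belong to $I_k$.

Let $v$ be a child of $B'\in I_{k+1}$. The good children of $B'$ within distance $2$ of $v$ form a box with at most one cell removed, which is connected. Their tiles therefore all show the same $S_k$-tile $y(v)$ at $v$, and $y(v)$ has the position of $v$.

We claim that the pattern $y$ is valid. Let $v$ and $v'$ be adjacent. If they have the same parent, one of them is good, and its tile shows both $y(v)$ and $y(v')$. Otherwise, translate the pair $(v,v')$ along the common face of the parents, by distance at most $2$. At least three disjoint translates stay within these two parents, so one of them, say $(u,u')$, consists of good blocks. The tiles $x^k(u)$ and $x^k(u')$ match, so $x^k(u)$ shows both $y(v)$ and $y(v')$. In both cases, $y(v)$ and $y(v')$ match.

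Thus $y$ is a macro-tile on each $B'\in I_{k+1}$, and we let $x^{k+1}(B')$ be its value. By (T3) and (T4), this extends the decoding to level $k+1$.

We prove (1) by induction as well. No cell of $I_0$ is marked, by the definition of $\F$. Let $B'\in I_{k+1}$ claim the rank $\rho'$, and consider a child to which it points. If this child is bad, it has rank $k$. If it is good, it belongs to $I_k$, so it has rank at least $\min(\rho',k)$ by (C3) and the induction hypothesis. This proves the claim when $\rho'\leq k$. If $\rho'=k+1$, then two distinct children have rank $k$, which means that they are bad. This is impossible, since $B'$ is good.

Finally, the $k$-grid is independent of $b$ by Lemma~\ref{lem:averaging}. So (2) follows from the percolation estimate and from $p_k\leq2^{-k}\epsilon$.
\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{prop:upper}
If $(x,b)$ is an $\epsilon$-noisy pair and $\mu$ is the law of $x$, then $d_B(\mu,\nu)\leq g(\epsilon)+4\cdot7^d\,\epsilon$.
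\end{proposition}

\begin{proof}
Decode $x$ with Proposition~\ref{prop:decoding}, and let $G$ be the event that the decoding is complete at the origin. Then $\Prob(G^c)\leq4\cdot7^d\epsilon$. By the Borel--Cantelli lemma, almost surely $B_k\in I_k$ for all large $k$. Let $a_k$ be the label of $B_k$ when it is defined.

By (C2), either the $a_k$ eventually have no mode, or they eventually all have the same mode, which we call the \emph{mode of $x$}. In both cases, (C1) holds with $e=0$ for large $k$. There is thus a unique plain labelling of the hierarchy that gives $B_k$ the colour of $a_k$ for all large $k$. Let $z\in\Omega_\F$ be the corresponding tiling. As the hierarchy is generic, the mode of $x$ is invariant under translations and $z$ commutes with them. So $(x,z)$ is stationary, and $z$ has law $\nu$.

Suppose that the mode of $x$ equals $\xi=(q,w,m)$ with positive probability. On this event, Proposition~\ref{prop:decoding}(1) shows that $B_k$ passes the test $(q,w)$ for all large $k$. By Lemma~\ref{lem:averaging}(2) and Fatou's lemma, $\liminf\alpha_k>0$. Proposition~\ref{prop:threshold} then gives $\epsilon\geq\theta_{q,w}$, so $q<g(\epsilon)$ by~\eqref{eq:threshold}.

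Condition on this invariant event, which preserves stationarity. On $G$, all the $a_k$ are defined and compatible, and the only mode they can have is $\xi$. So $a_{m-1}$ has no mode, and $B_k$ has the same colour in $x$ and $z$ for all $k\geq m$. Assume in addition that
\begin{itemize}
\item $e_\xi(i_{m-1})=0$,
\item $a_m$ does not point to $i_{m-1}$,
\item $i_{m-2}$ is calm.
\end{itemize}
By (C1) and (C4), the block $B_{m-1}$ then has the same plain label in $x$ and $z$, and Lemma~\ref{lem:locality} gives $x_0=z_0$. Using Lemma~\ref{lem:averaging}(1), \eqref{eq:recolour} and~\eqref{eq:overhead}, the conditional probability of $G\cap\{x_0\neq z_0\}$ is therefore at most
\[
\left(q-\frac1m+\frac1{N_{m-1}}\right)+\frac2{V_{m-1}}+\eta_{m-2}\leq q<g(\epsilon).
\]

Now condition on $x$ having no mode, if this has positive probability. On $G$, no $a_k$ has a mode, and every $B_k$ has the same colour in $x$ and $z$. The same argument bounds the conditional probability of $G\cap\{x_0\neq z_0\}$ by $2/V_{k+1}+\eta_k$ for every $k$, so it is zero.

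Summing over these countably many cases gives $\Prob(x_0\neq z_0)\leq g(\epsilon)+\Prob(G^c)$.
\end{proof}

\subsection{The Lower Bound}

\begin{proposition}\label{prop:lower}
We have $f_\F(\epsilon)\geq g(\epsilon)$.
\end{proposition}

\begin{proof}
Take a rational $q$ with $0<q<g(\epsilon)$, and $w$ such that $\theta_{q,w}\leq\epsilon$. For all large $m$, the triple $\xi=(q,w,m)$ is a mode. We build a noisy pair that uses it.

Draw a tiling of law $\nu$ and an independent Bernoulli noise $b$ of parameter $\epsilon$. We keep the hierarchy of this tiling and change its labels. A block of level at least $m$ is \emph{active} if it passes the test $(q,w)$ and so do all its ancestors. By Proposition~\ref{prop:threshold},
\[
\Prob(B_m\text{ is not active})\leq\beta_m:=\sum_{k\geq m}(1-\alpha_k)\underset{m\to\infty}{\longrightarrow}0 .
\]

Each block of positive level and non-negative rank \emph{selects} children, using the lexicographic order. If it is bad, it selects its first two bad children. Otherwise, it selects its first child having the same rank as itself. We mark the active blocks and all the blocks reached from them by successive selections. A marked block claims its true rank, points to the children it selects, and has the mode $\xi$ if and only if it is active. We keep the original colours at levels $k\geq m$, and define the lower ones by (C1).

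These are labels, since active blocks pass the test. Condition (C1) holds at all levels, (C2) holds because the parent of an active block is active, and (C3) and (C4) hold by the choice of the marked blocks. Lemma~\ref{lem:encoding} gives a tiling $x$. A marked cell has rank $0$, so it is obscured. Hence $(x,b)$ is an $\epsilon$-noisy pair.

Consider now any stationary coupling of $x$ with a tiling $z$ of law $\nu$. We bound the proportion of cells of the block $B_m$ of $x$ that have the same colour in $x$ and $z$.

First, suppose that the $m$-grids of $x$ and $z$ coincide, and that $B_m$ is active. On all the cells of the child at position $i$, the difference of colours is $\Delta+e_\xi(i)$, with $\Delta$ independent of $i$. By~\eqref{eq:recolour}, the proportion is at most $1-q+\frac1m$.

Second, suppose that the $m$-grids differ, and let $k<m$ be the last level at which the grids coincide. No recolouring occurs inside a $k$-block, so its cells have the same colours in $x$ and $z$ exactly when the block itself does. Fix a $(k+1)$-block of $x$. Its child at position $i$ has position $i+s$ in $z$, for a fixed $s\neq0$, and the parent of this child in $z$ is one of at most $2^d$ blocks. The term $e$ in (C1) takes at most $r+1$ values. So equality of colours forces $h_k(i+s)-h_k(i)$ into a fixed set of size at most $2^d(r+1)$. By Lemma~\ref{lem:decorrelation}, the proportion is at most
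\[
\frac{2^{d+1}(r+1)}Q\leq\frac1r\leq1-q .
\]

Lemma~\ref{lem:averaging} now gives $\Prob(x_0=z_0)\leq1-q+\frac1m+\beta_m$. Since $\M_\F=\{\nu\}$, we get $f_\F(\epsilon)\geq q-\frac1m-\beta_m$. We conclude by letting $m\to\infty$, then $q\to g(\epsilon)$.
\end{proof}

The bound of Proposition~\ref{prop:upper} is non-decreasing in $\epsilon$, so it holds on all of $\M_\F^{\mathcal B}(\epsilon)$. The integers $Q$ and $n$ and the tileset $T_0$ were computed from $d$, $r$ and $\theta$. Together with Propositions~\ref{prop:ergodic} and~\ref{prop:lower}, this proves Theorem~\ref{thm:main}(2).

\section{Obstructions on the Profiles}\label{sec:obstructions}

From now on, $\F$ defines an arbitrary non-empty SFT. Its profile is non-decreasing by definition, and the next two propositions complete the proof of Theorem~\ref{thm:main}(1). The first one refines the argument behind the $\Pi_4$ bound of~\cite{GS22}.

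We use the following standard facts (see~\cite{GHR11} and~\cite[Section 6.1]{GS22}). The invariant measures on a full shift form an effectively compact computable metric space for the weak-* topology. A subset is \emph{effectively closed} if its complement is a computable union of basic open balls. Such a complement is also a computable union of effectively closed sets. In a product of effectively compact spaces, intersections and projections of effectively closed sets are effectively closed, uniformly.

\begin{proposition}[Computability Obstruction]
The profile $f_\F$ is $\Sigma_2$-computable, uniformly in $\F$.
\end{proposition}

\begin{proof}
Let $q\in\Q$. Consider the laws of stationary pairs $(x,z)$ such that $\Prob(x_0\neq z_0)\leq q$ and each forbidden pattern has probability zero in $z$. They form an effectively closed set. By compactness, its first projection is $\{\mu:d_B(\mu,\M_\F)\leq q\}$. The complement of this projection is therefore the union of a computable sequence $(C_{q,w})_{w\in\N}$ of effectively closed sets.

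Being the law of an $\epsilon'$-noisy pair is expressed by a computable list of polynomial equations in $\epsilon'$ and the probabilities of cylinders. By projection,
\[
K_{q,w}:=\left\{\epsilon\in[0,1]:\M_\F^{\mathcal B}(\epsilon)\cap C_{q,w}\neq\emptyset\right\}
\]
is effectively closed. It is either empty or an interval ending at $1$. Let $t\mapsto\theta(q,w,t)$ enumerate $0$, the rationals of $[0,1]\setminus K_{q,w}$, and also $2$ if $1\notin K_{q,w}$. Then $\epsilon\in K_{q,w}$ if and only if $\theta(q,w,t)\leq\epsilon$ for all $t$. Since $f_\F(\epsilon)>q$ exactly when $\epsilon\in\bigcup_wK_{q,w}$, we obtain~\eqref{eq:sigma2}.
\end{proof}

\begin{proposition}[Size Obstructions]\label{prop:size}
We have $f_\F(0^+)\leq1-1/|\A|$. If $\F\neq\emptyset$, there is $c>0$ such that $f_\F(\epsilon)\geq c\epsilon$ for all $\epsilon$.
\end{proposition}

\begin{proof}
Take $\mu_j\in\M_\F^{\mathcal B}(1/j)$ with $d_B(\mu_j,\M_\F)\to f_\F(0^+)$. Along a subsequence, $\mu_j$ converges weakly to a measure $\nu$. Forbidden patterns have probability $O(1/j)$ under $\mu_j$, so $\nu\in\M_\F$. The independent coupling gives
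\[
d_B(\mu_j,\nu)\leq1-\sum_{a\in\A}\mu_j([a])\,\nu([a])\longrightarrow1-\sum_{a\in\A}\nu([a])^2\leq1-\frac1{|\A|}.
\]

For the second claim, let $D$ be the window of a forbidden pattern. Some patterns of $\A^D$, but not all, have positive probability for a measure of $\M_\F$. So there are $u,u'\in\A^D$ differing in one cell such that $\nu([u])>0$ for some $\nu\in\M_\F$, while $[u']$ is null for all of $\M_\F$. Draw a configuration of law $\nu$ and an independent noise, and resample the obscured cells uniformly. The resulting law $\mu\in\M_\F^{\mathcal B}(\epsilon)$ satisfies
\[
|D|\,d_B(\mu,\M_\F)\geq\mu([u'])\geq\nu([u])\,\frac{\epsilon(1-\epsilon)^{|D|-1}}{|\A|}.
\]
This proves the claim for $\epsilon\leq\frac12$, and monotonicity gives the rest.
\end{proof}

\begin{remark}[Optimality of the Error Term]\label{rem:optimal}
The $\Sigma_2$-computable function $g(\epsilon)=\max\{1/j!:1/j!\leq\epsilon\}$ satisfies $\liminf g(\epsilon)/\epsilon=0$ and $\limsup g(\epsilon)/\epsilon=1$ as $\epsilon\to0$. A profile is either identically zero or at least linear, so none is equal to $g(\epsilon)+o(\epsilon)$.
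\end{remark}

\section{Consequences in the Arithmetical Hierarchy}\label{sec:consequences}

We will apply Theorem~\ref{thm:main} to step functions. Let $(\delta_j)_{j\geq1}$ be a non-increasing sequence in $[0,1]$ such that $\{(j,q):\delta_j>q\}$ is a $\Sigma_2$ set. By Remark~\ref{rem:leftcont}, or directly because
\[
\delta_{\lceil1/\epsilon\rceil}>q\iff\exists j,\ \left(1/j\leq\epsilon\text{ and }\delta_j>q\right),
\]
the function $g(\epsilon)=\delta_{\lceil1/\epsilon\rceil}$ is $\Sigma_2$-computable, uniformly in the description of the sequence. Its limit at $0$ is $\inf_j\delta_j$.

\begin{corollary}[Decision Problems]
In every dimension $d\geq2$, stability is $\Pi_4$-complete, while linear stability and polynomial stability are $\Sigma_3$-complete. All three hardness results hold through reductions that only output uniquely ergodic aperiodic SFTs.
\end{corollary}

\begin{proof}
Non-emptiness is $\Pi_1$. For rational $\epsilon$ and $q$, the relation $f_\F(\epsilon)\leq q$ is $\Pi_2$ by Theorem~\ref{thm:main}(1). Stability reads $\forall j\,\exists l,\ f_\F(2^{-l})\leq2^{-j}$, which is $\Pi_4$. Polynomial stability reads $\exists C,s\,\forall j,\ f_\F(2^{-sj})\leq C2^{-j}$, which is $\Sigma_3$. Linear stability is the same formula with $s=1$.

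Let $E$ be a $\Pi_4$ set. There is a $\Sigma_2$ relation $R$ such that $e\notin E$ if and only if $\exists u\,\forall v,\ R(e,u,v)$. Put
\[
\delta_j=\sup\left\{2^{-u-1}:u\in\N,\ \forall v\leq j,\ R(e,u,v)\right\},\qquad\sup\emptyset=0 .
\]
The class $\Sigma_2$ is closed under bounded quantification, so this sequence is of the kind above. It tends to $0$ if and only if $e\in E$. Theorem~\ref{thm:main}(2) with $r=3$ computes from $e$ an SFT that is stable if and only if $e\in E$.

Let $E$ be a $\Sigma_3$ set, with $e\notin E$ if and only if $\forall v,\ R(e,v)$, where $R$ is $\Sigma_2$. Put $\delta_j=\frac12$ if $R(e,v)$ holds for all $v\leq j$, and $\delta_j=0$ otherwise. The resulting SFT is linearly stable if $e\in E$, and unstable otherwise.
\end{proof}

Following Zheng and Weihrauch~\cite{ZW01}, a real number is \emph{$\Pi_3$-computable} if it equals $\inf_j\sup_w\inf_t\varphi(j,w,t)$ for a computable map $\varphi:\N^3\to\Q$.

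\begin{corollary}[Amount of Instability]
In every dimension $d\geq2$, the limits $f_\F(0^+)$ are exactly the $\Pi_3$-computable reals of $[0,1)$. All of them are attained by uniquely ergodic aperiodic SFTs.
\end{corollary}

\begin{proof}
We have $f_\F(0^+)=\inf_jf_\F(1/j)$. By~\eqref{eq:sigma2}, $f_\F(1/j)$ is the supremum over $q\geq0$ and $w$ of the infimum over $t$ of $q\,\mathbf 1_{\theta(q,w,t)\leq1/j}$. So $f_\F(0^+)$ is $\Pi_3$-computable.

Conversely, if $\varphi$ defines a real of $[0,1)$, apply Theorem~\ref{thm:main}(2) to the sequence $\delta_j=\min\left(1,\min_{l\leq j}\sup_w\inf_t\varphi(l,w,t)\right)$. The relation $\delta_j>q$ is indeed $\Sigma_2$.
\end{proof}

\begin{corollary}[Speeds of Convergence]
In every dimension $d\geq2$, up to multiplicative constants near $0$, the profiles of the SFTs that are neither empty nor full are exactly the non-decreasing $\Sigma_2$-computable functions $g$ with $\epsilon=O(g(\epsilon))$. In particular, for each computable $\alpha\in(0,1]$, some uniquely ergodic aperiodic SFT has a profile of order exactly $\epsilon^\alpha$.
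\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}(1) with Proposition~\ref{prop:size}. For the other, apply Theorem~\ref{thm:main}(2) to $g/2$.
\end{proof}

The case $\alpha=1$ gives linearly stable aperiodic SFTs. This answers the questions on the speed of convergence raised in~\cite{GS21} and at the end of~\cite[Section 4]{GS22}.

\begin{remark}[Minimality]
We do not claim that the SFTs of Theorem~\ref{thm:main} are minimal, since we do not control the tilings whose hierarchy is not generic. Durand and Romashchenko~\cite{DR17} have a method to make fixed-point tilesets minimal. Whether it can be combined with Proposition~\ref{prop:decoding} is left open.
\end{remark}

\end{document}
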